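\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\defn}[1]{\textbf{\textit{\boldmath #1}}}

\title{Tiling 3D Space by a Single Order-Convex Polycube is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that tiling 3D space by translates of one connected polycube remains co-RE-complete when the polycube is \emph{order-convex}: together with any two cells $x\le z$, it contains the whole box between them. These polycubes are the skew plane partitions, and they are in particular orthogonally convex. The theorem holds in every dimension $d\ge3$, with or without rotations and reflections. Consequently, for every $\theta>0$, translational tiling is undecidable for one polyhedron that is convex along every line making an angle greater than $\theta$ with a fixed plane. Both thresholds are sharp: the lattice problem is decidable for $d=2$, and the polyhedron problem is decidable for $\theta=0$.
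\end{abstract}

\section{Introduction}\label{sec:intro}

How much convexity can we demand of a single shape before it becomes decidable whether its translates tile space? Full convexity is enough. By a theorem of Venkov and McMullen \cite{Ven,McM}, a convex polytope tiles by translations exactly when it is centrally symmetric, its facets are centrally symmetric, and each of its belts has four or six facets. Connectivity is not enough, by a recent theorem of Demaine and Langerman \cite{DL3}. We show that convexity along all but an arbitrarily thin band of directions is still not enough, already in 3D.

A \defn{polycube} is a nonempty finite set $P\subset\Z^d$ of \defn{cells}, identified with the union of the cubes $c+[0,1]^d$ for $c\in P$. It is \defn{connected} if these cubes are connected through facets. It is \defn{orthogonally convex} if its cells on each axis-parallel lattice line are consecutive. Writing $\le$ for the coordinatewise order, we call $P$ \defn{order-convex} if it satisfies the stronger condition
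\[
 x\le y\le z \quad\text{and}\quad x,z\in P \qquad\Longrightarrow\qquad y\in P .
\]
Up to translation, these are the $d$-dimensional skew Young diagrams, known for $d=3$ as skew plane partitions.

Table~\ref{tab:related} places our results among earlier ones. Starting from Berger's theorem on Wang tiles \cite{Ber} and Golomb's polyomino version \cite{Gol}, a long line of work lowered the number of prototiles needed for undecidability. In 3D, Kim \cite{Kim} reached two connected polycubes. Demaine and Langerman \cite{DL3} reached one, building on Greenfeld and Tao \cite{GTU} and on OpenAI's aperiodic tile \cite{OAI}. Their tile is made connected by Kim's interlocking corridors, which guarantee no convexity. In 2D, translational tiling is decidable for one subset of $\Z^2$ \cite{Bha} and undecidable for two \cite{YS}, and one disconnected polyomino suffices if it may rotate \cite{DL2}.

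Less is known under convexity assumptions. D\v{z}uklevski \cite{Dz} proved undecidability for sets of convex prototiles in the plane. Yang and Zhang \cite{YZ} proved it for translations of seven orthogonally convex polyominoes, which gives seven such polycubes by extrusion. In 3D, we lower seven to one.

\begin{table}[ht]
\centering\small
\begin{tabular}{lcl}
\toprule
Shape of each connected prototile & Prototiles & Tiling 3D space by translations\\
\midrule
polycube & 1 & co-RE-complete \cite{DL3}\\
orthogonally convex polycube & 7 & undecidable \cite{YZ}\\
\textbf{orthogonally convex polycube} & \textbf{1} & \textbf{co-RE-complete} (Theorem~\ref{thm:main})\\
\textbf{order-convex polycube} & \textbf{1} & \textbf{co-RE-complete} (Theorem~\ref{thm:main})\\
\textbf{\boldmath$\theta$-convex polyhedron, $\theta>0$} & \textbf{1} & \textbf{co-RE-hard} (Theorem~\ref{thm:lines})\\
convex polyhedron & 1 & decidable \cite{Ven,McM}\\
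\bottomrule
\end{tabular}
\caption{Translational tiling under shape restrictions. New results are in bold.}
\label{tab:related}
\end{table}

\begin{theorem}\label{thm:main}
Fix $d\ge3$, and let the input be one connected order-convex polycube $P\subset\Z^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Deciding whether $P$ tiles $\Z^d$ by translations is co-RE-complete.
\item For each set of Euclidean motions that includes all translations, deciding whether $P$ tiles $\R^d$ by those motions is co-RE-hard. It is co-RE-complete if the motions are the translations, alone or with rotations, reflections, or both.
\end{enumerate}
\end{theorem}

Here \defn{co-RE} consists of the problems whose negative instances can be enumerated by an algorithm, and hardness refers to computable many-one reductions. Every co-RE-hard problem is undecidable. Deleting the word ``order-convex'' from Theorem~\ref{thm:main} gives \cite[Theorem~1.1]{DL3}.

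Our second theorem locates the boundary of decidability. By a \defn{polyhedron} we mean a finite union of rational $d$-simplices that has connected interior. It is \defn{convex along} a direction if every line in that direction meets it in a connected, possibly empty, set. Fix a hyperplane $\Pi$. A polyhedron is \defn{$\theta$-convex} if it is convex along every direction making an angle greater than $\theta$ with $\Pi$.

\begin{theorem}\label{thm:lines}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For fixed $d\ge3$, tiling $\R^d$ by translates of one $\theta$-convex polyhedron is co-RE-hard for every $\theta>0$, and decidable for $\theta=0$. In particular, it is co-RE-hard for polyhedra that are convex along any prescribed finite set of directions.
\item Let $\mathcal O$ be any set of directions in $\R^3$, none parallel to a coordinate plane. Tiling $\Z^3$ by translates of one connected polycube that is convex along all of $\mathcal O$ is co-RE-hard if $\mathcal O$ lies in one pair of opposite octants, and decidable otherwise.
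\end{enumerate}
\end{theorem}

\section{Proof Overview}\label{sec:overview}

We reduce from Wang tiling: given a nonempty finite set $W$ of unit squares with colored sides, can translated copies fill the square grid so that adjacent sides match? This problem is co-RE-complete \cite{Ber}. By compactness, $W$ tiles the plane as soon as it tiles arbitrarily large squares.

Write $A\oplus F=G$ if each element of the abelian group $G$ is $a+f$ for exactly one pair $(a,f)\in A\times F$. We then say that $A$ \defn{passes} the \defn{test} $F$. The reduction has five steps.

\begin{enumerate}
\item We encode $W$ as a \emph{triangle puzzle}, which constrains three sequences at all triples of positions that sum to zero. The exponents of $5$ and $7$ in a position serve as the coordinates of a Wang tile. This is a three-direction variant of the two-prime Sudoku of Greenfeld and Tao \cite{GTU}, whose idea goes back to Aanderaa and Lewis \cite{AL}.

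\item We encode the puzzle as a finite family of tests in $\Z^3$, one of which is an arithmetic progression. The four kinds of test are OpenAI's \cite[Sections~3--5]{OAI}, which Demaine and Langerman \cite{DL3} adapted to two primes. Our counting argument for the fourth kind also appears in \cite[Lemma~6]{YS}. We give full proofs because the next step depends on the progression.

\item We lay out the tests as flat boxes, called \emph{plates}, on the floors of a periodic building. The progression supplies a long path of plates, and every test hangs from this path by pins. Seen from above, two plates of one tile overlap only if they are on consecutive floors. Combining several tests in one tile is the idea behind the stacking of \cite{GTP}, and crossing rods are used to create many contacts in \cite{Kim}.

\item Each plate casts a \emph{shadow} downward in the coordinatewise order, and each cell goes to the lowest plate that shades it. This fills space, and the overlap condition from Step~3 turns into order-convexity.

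\item We move tiny boxes, called \emph{keys}, across certain corners. As in \cite{Gol,DL3}, keys force the tiles to align. A dent in the middle of a facet would destroy order-convexity, whereas our corner keys preserve it.
\end{enumerate}

Steps 3--5 are the main new work. They replace the stacking, lifting, and connectivity reductions used in \cite{DL3}.

\section{Verification of the Reductions}\label{sec:proof}

Fix $d\ge3$, and let $e_1,\dots,e_d$ be the standard basis. Notation introduced inside a proof is local to that proof.

\subsection{Triangle Puzzles}

A \defn{triangle puzzle} consists of a finite alphabet $\Sigma$, a set $\cR\subseteq\Sigma^3$, and maps $\sigma^p\colon\Sigma\to\Z/p$ for $p\in\{5,7\}$. A \defn{solution} is a triple of maps $f_1,f_2,f_3\colon\Z\to\Sigma$ such that
\[
 (f_1(n_1),f_2(n_2),f_3(n_3))\in\cR\qquad\text{whenever } n_1+n_2+n_3=0,
\]
and neither $\sigma^5\circ f_1$ nor $\sigma^7\circ f_1$ is constant. It is \defn{standard} if $\sigma^p(f_1(n))=n\bmod p$ for both $p$ and all $n$.

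\begin{lemma}\label{lem:affine}
Let $Q\in\{5,7,35\}$, and call an integer a unit if it is coprime to $Q$. Let $g_1,g_2,g_3$ be functions on the units, and let $(j_1,j_2,j_3)$ range over the triples of units with sum zero.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If always $g_1(j_1)=g_2(j_2)=g_3(j_3)$, then the $g_i$ all equal one constant.
\item If always $g_1(j_1)+g_2(j_2)+g_3(j_3)=0$ in an abelian group, then $g_i(j)=j\lambda+\mu_i$ for some $\lambda$ and some $\mu_i$ with sum zero.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we can always choose an integer that avoids four given residues modulo each prime factor of $Q$.

(a) Given units $j,j'$, choose $y$ so that $y,\,j+y,\,j'+y$ are units. Then $g_i(j)=g_{i'}(y)=g_i(j')$ for $i\ne i'$.

(b) Fix $h\in\Z$. If $j,\,j+h,\,y,\,y+h,\,j+y+h$ are units and $i\ne i'$, then comparing two triples with third entry $-j-y-h$ gives
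\[
 g_i(j+h)-g_i(j)=g_{i'}(y+h)-g_{i'}(y).
\]
One $y$ serves any two admissible values of $j$, so this difference is a function $\Delta(h)$ of $h$ alone. Choosing $j$ so that $j,\,j+h,\,j+h+h'$ are units shows that $\Delta$ is additive. Take $\lambda=\Delta(1)$.
\end{proof}

\begin{lemma}\label{lem:puzzle}
From $W$ we can compute a triangle puzzle that has a standard solution if $W$ tiles the plane, and has no solution otherwise.
\end{lemma}

\begin{proof}
A symbol consists of a tile $w\in W$ and, for each $p\in\{5,7\}$, residues $\sigma^p\in\Z/p$ and $u^p\in\Z/p^2$. Consider a triple of symbols and one prime $p$, whose superscript we omit. The triple is \defn{flat} if $u_1,u_2,u_3$ are invertible and their sum is divisible by $p$. For $\{i,j,k\}=\{1,2,3\}$, it \defn{rises at $k$} if $u_i,u_j$ are invertible, $u_i+u_j$ is a nonzero multiple of $p$ in $\Z/p^2$, and $u_k\not\equiv\pm u_i\pmod p$. Let $\cR$ be the set of triples obeying the following rules, the first three for both primes.
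\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item $\sigma_1+\sigma_2+\sigma_3=0$, and $u_i\equiv\sigma_i\pmod p$ whenever $\sigma_i\ne0$.
\item If the triple is flat, then $u_1+u_2+u_3=0$.
\item If it rises at $k$, then $u_i+u_j+pu_k=0$.
\item If it is flat for both primes, then $w_1=w_2=w_3$. If it rises at $3$ for $p=5$ and is flat for $p=7$, then $w_3$ fits to the right of $w_1$. With the primes exchanged, $w_3$ fits above $w_1$.
\end{enumerate}

\emph{From a tiling to a solution.} Let $T\colon\Z^2\to W$ be a tiling, and let $\nu_p$ be the $p$-adic valuation. In all three sequences, give position $n\ne0$ the symbol
\[
 w=T(\nu_5(n),\nu_7(n)),\qquad \sigma^p=n\bmod p,\qquad u^p=n/p^{\nu_p(n)}\bmod p^2 .
\]
Give position $0$ any tile and zero residues. Rule (R1) is clear.

Suppose that $n_1+n_2+n_3=0$ and that $n_i,n_j$ are nonzero. If $\nu_p(n_i)<\nu_p(n_j)$, then $u_k\equiv-u_i\pmod p$, so the triple neither is flat nor rises at $k$. Hence a flat triple has three equal valuations, and a triple rising at $k$ has $\nu_p(n_i)=\nu_p(n_j)=\nu_p(n_k)-1$. Rules (R2)--(R4) follow.

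\emph{From a solution to a tiling.} Fix $p$, and write $\sigma_i(n),u_i(n)$ for the components of $f_i(n)$. A \emph{center} is a triple $c$ of integers with sum zero. Call it \emph{$s$-good} if, for some $\lambda_s$ not divisible by $p$,
\begin{equation}\label{eq:good}
 u_i(c_i+p^sj)\equiv\lambda_sj\pmod{p^2}\qquad\text{for all $i$ and all $j$ with $p\nmid j$}.
\end{equation}
Call it \emph{weakly $s$-good} if this holds modulo $p$. Being $s$-good depends only on $c$ modulo $p^{s+2}$.

By (R1), the $\sigma_i$ are affine functions with a common slope $\lambda$, which is nonzero because $\sigma_1$ is not constant. So $\sigma_i(n)=\lambda(n-c_i)$ for some center $c$, and (R1) makes $c$ weakly $0$-good.

Suppose that $c$ is weakly $s$-good. The positions $c_i+p^sj_i$ form a flat triple whenever $p\nmid j_1j_2j_3$ and $\sum j_i=0$. By (R2) and Lemma~\ref{lem:affine}(b), $u_i(c_i+p^sj)=\lambda j+\mu_i$ with $\sum\mu_i=0$. Reducing modulo $p$ at $j=1,2$ shows that $p\nmid\lambda$ and $p\mid\mu_i$. So $\mu_i=-\lambda\gamma_i$ for some $\gamma_i\in p\Z$ with sum zero, and the center $c+p^s\gamma$ is $s$-good. It agrees with $c$ modulo $p^{s+1}$, so this change preserves $t$-goodness for every $t<s$.

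Suppose next that $c$ is $s$-good, and that $p\nmid j$. Take the positions
\[
 n_1=c_1+p^sy,\qquad n_2=c_2-p^s(y+pj),\qquad n_3=c_3+p^{s+1}j,
\]
where $y$ is chosen so that $\lambda_sy\not\equiv0,\pm u_3(n_3)\pmod p$. This triple rises at $3$, so (R3) gives $u_3(n_3)\equiv\lambda_sj\pmod p$. By symmetry among the three sequences, $c$ is weakly $(s+1)$-good.

By induction and the Chinese remainder theorem, for each $S$ there is one center $c$ that is $s$-good for both primes and all $s\le S$. Let $0\le s,t\le S$. By (R4) and Lemma~\ref{lem:affine}(a), all positions $c_i+5^s7^tj$ with $\gcd(j,35)=1$ carry the same tile, which we call $T(s,t)$.

If $s<S$, take the positions $c_i+5^s7^tj_i$ with $(j_1,j_2,j_3)=(y,-y-5,5)$. This triple rises at $3$ for $p=5$ and is flat for $p=7$, provided that $y$ avoids three residues modulo $5$ and two modulo $7$. So $T(s+1,t)$ fits to the right of $T(s,t)$. The vertical case is symmetric. Thus $W$ tiles arbitrarily large squares.
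\end{proof}

\subsection{Tests}

\begin{lemma}\label{lem:tests}
From $W$ we can compute positive integers $r\mid m$ and a finite family of nonempty finite tests in $\Z^2\times[0,m)\subset\Z^3\subseteq\Z^d$, one of which is
\[
 H=\{0,\ re_3,\ 2re_3,\ \dots,\ (m-r)e_3\},
\]
such that $W$ tiles the plane if and only if some $A\subseteq\Z^d$ passes all the tests.
\end{lemma}

\begin{proof}
We encode the puzzle of Lemma~\ref{lem:puzzle} in five \emph{channels}. Channels $i=1,2,3$ have label set $\Sigma$ and $M_i=1$. The \emph{clock} channels $i=p\in\{5,7\}$ have label set $\{0,1\}$ and $M_p=p$. For $x\in\Z^2$ put
\[
 L_1(x)=x_1,\qquad L_2(x)=x_2,\qquad L_3(x)=-x_1-x_2,\qquad L_p(x)=x_1\bmod p .
\]
Split $\Z/p$ into a set $I_{p,1}$ of size $3$ and a set $I_{p,0}$ of even size $p-3$.

\emph{Moduli.} For each channel $i$ and each of its labels $\lambda$, we choose integers $a_i,b_i,r_{i,\lambda}\ge2$, all pairwise coprime and coprime to $35$. With $S_i=a_i\N+b_i\N$, where $0\in\N$, we require
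\begin{equation}\label{eq:moduli}
 r_{i,\lambda}\in S_i\ \ (i\le3),\qquad 2r_{p,0},\,3r_{p,1}\in S_p,\qquad pr_{p,0},\,pr_{p,1}\notin S_p .
\end{equation}
For $i\le3$, take distinct primes above $7$ with $r_{i,\lambda}>a_ib_i$. For each clock in turn, let $E$ be $210$ times the product of all earlier choices, and take
\[
 (a_p,\ r_{p,1},\ r_{p,0},\ b_p)=(E+1,\ 3E+1,\ 4E+1,\ 7E+1).
\]
These numbers are coprime to $E$. They are pairwise coprime because every prime dividing one of their differences divides $E$. Also $2r_{p,0}=a_p+b_p$ and $3r_{p,1}=2a_p+b_p$. If $pr_{p,\lambda}=\alpha a_p+\beta b_p$ with $\alpha,\beta\in\N$, then $\alpha+\beta\equiv p\pmod E$ and $\alpha+\beta<4p$, so $\alpha+\beta=p$. This forces $6\beta\in\{2p,3p\}$, which is impossible.

Put $r_i=\prod_\lambda r_{i,\lambda}$, $N_i=M_ir_i$, and $C_i=\Z/a_i\times\Z/b_i$. We first work in
\[
 G=\Z^2\times\prod_i\bigl(\Z/N_ir_i\times C_i\bigr).
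\]
An element of $G$ has a position $x$, coordinates $z_i\in\Z/N_ir_i$, and \emph{colors} $c_i\in C_i$. Its \emph{base} is $(x,k)$, where $k_i=z_i\bmod r_i$. The elements with base zero form the subgroup $H=\prod_iH_i$, where $H_i=(r_i\Z/N_ir_i\Z)\times C_i$.

\emph{Graph test.} A set $A\subseteq G$ passes $H$ exactly when it has one element over each base. Such a set is described by functions $z_i(x,k)$ and $c_i(x,k)$. In analyzing each later kind of test, we assume that $A$ passes the earlier kinds.

\emph{Dependence tests.} Let $H'\subset H$ consist of the elements whose $i$th color is zero, and let $g\in G$ have all colors zero. Then $A+H'$ covers, once each, the points whose $i$th color is the value of $c_i$ at their base. So $A$ passes $(H\setminus H')\cup(H'+g)$ exactly when $c_i$ is invariant under the base of $g$. We include finitely many such tests, which together say precisely that $c_i$ depends only on $L_i(x)$ and $k_i$. From now on we write $c_i(L_i(x),k_i)$.

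Call label $\lambda$ of channel $i$ \emph{active at $x$} if $c_i(L_i(x),\cdot)$ is not invariant under the shift by $r_i/r_{i,\lambda}$. These shifts generate $\Z/r_i$, so a function with no active label is constant. A function of $k_i\bmod r_{i,\lambda}$ has no active label other than $\lambda$.

\emph{Exclusion tests.} Take $t\ge2$ distinct channels $i_j$, indexed by $j\in\Z/t$, and a label $\lambda_j$ of each. Let $g_j\in G$ have $z_{i_j}=r_{i_j}/r_{i_j,\lambda_j}$ and all other components zero. For $h\in H$, let $\epsilon_{j+1}(h)$ be $1$ if the $i_j$th color of $h$ is zero, and $0$ otherwise. Consider the test
\[
 \Bigl\{h+\sum\nolimits_j\epsilon_j(h)g_j : h\in H\Bigr\}.
\]
Its listed elements are distinct, because the shift depends only on colors and does not change them.

Fix a target point $g$ with base $(x,k)$. For $\epsilon\in\{0,1\}$, let $\varphi_j(\epsilon)\in\{0,1\}$ indicate whether the $i_j$th color of $g$ equals the value of $c_{i_j}$ at the base of $g-\epsilon g_j$. Each vector $(\epsilon_j)\in\{0,1\}^t$ determines a unique decomposition $g-\sum_j\epsilon_jg_j=a+h$ with $a\in A$ and $h\in H$, and there $\epsilon_{j+1}(h)=\varphi_j(\epsilon_j)$. So the number of times $g$ is covered equals the number of fixed points of the cyclic composition of the maps $\varphi_j$.

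If some $\lambda_j$ is inactive at $x$, then $\varphi_j$ is constant and there is exactly one fixed point. If all are active at $x$, we can choose $k$ and the colors of $g$ so that every $\varphi_j$ is the identity, giving two fixed points. Hence the test says exactly that the labels $\lambda_j$ are never all active at one position. We exclude in this way:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item each triple of labels outside $\cR$, in channels $1,2,3$;
\item each label $\lambda$ of channel $1$ together with each label $\beta$ of clock $p$ for which $\sigma^p(\lambda)\notin I_{p,\beta}$.
\end{enumerate}

\emph{Activation tests.} We add one test for each channel $i$, whose subscript we now drop. Choose integer coordinates $(n,y)$ on $\Z^2$, with $n=L_i(x)$ if $i\le3$ and $n=x_1$ for a clock. Let $\eta=0$ in the first case and $\eta=1$ in the second. Identify $h\in\Z/ab$ with $(h_a,h_b)\in C$, and put
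\[
 e(h)=\bigl(h_a+\mathbf 1[h_b=0],\ h_b+\mathbf 1[h_a=0]\bigr)\in C .
\]
This map takes the values $(0,0)$ and $(1,1)$ twice, misses $(1,0)$ and $(0,1)$, and takes every other value once.

For $0\le l<N$ and $h\in\Z/ab$, choose an integer $y_{l,h}$ congruent to $l$ modulo $Nr_i$ and to $h$ modulo $ab$. For every pair $(l,h)$, the test contains the elements with position $(\eta l,y_{l,h})$, with $(z,c)=(l,e(h))$, and with arbitrary components in $H_j$ for $j\ne i$.

Fix a target with position $(n,y)$ and with $(z,c)=(\zeta,u)$. Each pair $(l,h)$ determines a base, and hence one element of $A$, its \emph{source}. The pair covers the target, once, exactly when
\begin{equation}\label{eq:cover}
 z(\text{source})+l=\zeta\qquad\text{and}\qquad c(\gamma_l)+e(h)=u,\qquad\text{where }\gamma_l=(n-\eta l,\ \zeta-l).
\end{equation}
As $l$ varies, $\gamma_l$ runs once through a set $\Gamma$ of size $N$. Here $\Gamma=\{n\}\times\Z/r_i$ if $i\le3$, and $\Gamma=\Z/p\times\Z/r_p$ for a clock.

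\emph{From a passing set to a solution.} Suppose that $A$ passes every test. Let $\mu(u)$ count the $\gamma\in\Gamma$ with $c(\gamma)=u$. Sum the covering counts over the $N$ values of $\zeta$ in one class modulo $r_i$. Each pair $(l,h)$ satisfies the first equation of \eqref{eq:cover} for exactly one of these values, so $\sum_h\mu(u-e(h))=N$. Since also $\sum_u\mu(u)=N$, we get
\[
 \mu(u)-\mu(u-(1,0))-\mu(u-(0,1))+\mu(u-(1,1))=0\qquad\text{for all }u\in C.
\]
Thus $\mu$ is a function of the first coordinate plus a function of the second. If $(\alpha_0,\beta_0)$ minimizes $\mu$, then
\[
 N=b\sum_\alpha\mu(\alpha,\beta_0)+a\sum_\beta\bigl(\mu(\alpha_0,\beta)-\mu(\alpha_0,\beta_0)\bigr),
\]
with all terms nonnegative. So $N/\delta\in S$ for every positive common divisor $\delta$ of the values of $\mu$.

If a channel $i\le3$ had no active label where $L_i(x)=n$, we could take $\delta=N$, giving the false statement $1\in S$. So we may let $f_i(n)$ be an active label there. By (E1), these sequences obey $\cR$.

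If label $\beta$ of clock $p$ were nowhere active, we could take $\delta=r_{p,\beta}$, giving $pr_{p,1-\beta}\in S_p$ and contradicting \eqref{eq:moduli}. So by (E2), $\sigma^p\circ f_1$ takes values in both $I_{p,0}$ and $I_{p,1}$. Hence the $f_i$ solve the puzzle.

\emph{From a standard solution to a passing set.} Call a set a \emph{block} if its coloring maps it bijectively onto $\Z/a\times\{0\}$ or onto $\{0\}\times\Z/b$. Any set whose size lies in $S$ can be colored so that it splits into blocks.

For $i\le3$ and $\lambda=f_i(n)$, color $\Z/r_{i,\lambda}$ in this way, and let $c_i(n,k_i)$ be the color of $k_i\bmod r_{i,\lambda}$. For a clock, color each $I_{p,\beta}\times\Z/r_{p,\beta}$ in this way, and let $c_p(n,k_p)$ be the color of $(n,k_p\bmod r_{p,\beta})$ when $n\in I_{p,\beta}$. Both are possible by \eqref{eq:moduli}. These colors satisfy the dependence and exclusion conditions.

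Each $\Gamma$ is a disjoint union of copies of the sets just colored, so it splits into blocks $B$. There are $N$ pairs $(B,j)$ with $j\in\Z/|B|$; number them by $\iota(B,j)\in[0,N)$. Writing $[\cdot]$ for the least nonnegative residue modulo $r_i$, set
\[
 z\bigl((n,y),k\bigr)=y+[k_i-y]+r_i\,\iota(B,\ y\bmod|B|),\qquad\text{where }(n,k_i)\in B.
\]
This is congruent to $k_i$ modulo $r_i$, so it defines a graph. With $B_l$ the block containing $\gamma_l$, the first equation of \eqref{eq:cover} becomes
\[
 y+[\zeta-y]+r_i\,\iota\bigl(B_l,\ (y-h)\bmod|B_l|\bigr)\equiv\zeta\pmod{Nr_i}.
\]
It says that $\gamma_l$ lies in one particular block $B$ and that $h$ lies in one particular class modulo $|B|$. Suppose that $|B|=a$. Then $h_a$ is fixed, the second coordinate of $c(\gamma_l)+e(h)=u$ determines $h_b$, and its first coordinate determines $\gamma_l\in B$. The case $|B|=b$ is symmetric. So every target is covered exactly once.

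\emph{Lifting.} By coprimality, $G\cong\Z^2\times\Z/m$ for some $m$, and $H$ becomes the multiples of $r=\prod_ir_i$ in $\Z/m$. Lift each test to $\Z^2\times[0,m)$. If $A\subseteq\Z^3$ passes the lifted $H$, then comparing the covering equations at $v$ and $v-re_3$ shows that $A+me_3=A$. So the passing sets in $\Z^3$ are exactly the lifts of those in $G$. Finally, a subset of $\Z^d$ passes exactly when each of its slices parallel to $\Z^3$ does.
\end{proof}

\subsection{Plates}

A \defn{plate} is a pair $X=(R,\ell)$, where $R\subset\R^{d-1}$ is a closed, full-dimensional, axis-parallel box with integer vertices, and $\ell\in\Z$ is its \defn{floor}. The group $\Z^{d-1}\times\Z$ translates plates. Two plates \defn{touch} if their floors are consecutive and the interiors of their boxes intersect.

\begin{lemma}\label{lem:plates}
From the tests of Lemma~\ref{lem:tests} we can compute an injective homomorphism $\phi\colon\Z^d\to\Z^{d-1}\times\Z$, an integer $Q$, and finitely many pairs $(X_\alpha,G_\alpha)$, each consisting of a plate and a translate of a test, with every test occurring. The families
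\[
 \cX=\bigl(X_\alpha+\phi(v)\bigr)_{\alpha,\ v\in\Z^d}
 \qquad\text{and}\qquad
 \cP=\bigl(X_\alpha+\phi(v)\bigr)_{\alpha,\ v\in G_\alpha}
\]
have the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=*]
\item Members of $\cX$ with different indices and the same floor have disjoint boxes.
\item The boxes of $\cX$ on any $Q$ consecutive floors cover $\R^{d-1}$.
\item If the boxes of two distinct members of $\cP$ intersect, then their floors are consecutive.
\item Both $\cX$ and $\cP$ are connected under touching.
\end{enumerate}
\end{lemma}

By (P1), distinct indices give distinct plates. Looking at each $\alpha$ separately, we see that
\begin{equation}\label{eq:partition}
 \text{the families }\cP+\phi(a),\ a\in A,\text{ partition }\cX
 \quad\Longleftrightarrow\quad A\text{ passes all the tests}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.17,font=\small]
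 \filldraw[fill=blue!15] (0,0) rectangle (25,3);
 \filldraw[fill=blue!15] (42,4) rectangle (67,7);
 \foreach \x/\y in {24/0,26/0,28/1,30/2,32/3,34/4,36/5,38/4,40/4}
   \draw (\x,\y) rectangle ++(3,3);
 \foreach \x/\y in {5/-6,11/-3,18/-8,48/-1,54/-4,61/0}
   \filldraw[fill=orange!60] (\x,\y) rectangle ++(1,14);
 \node[left] at (0,1.5) {bar};
 \node at (34,-2) {chain};
 \node at (11,-7) {pins};
\end{tikzpicture}
\caption{Part of $\cP$ for $d=3$, seen from above and not to scale. Each square of the chain is one floor above its predecessor. Pins are one floor above their bar.}
\label{fig:plates}
\end{figure}

\begin{proof}
Figure~\ref{fig:plates} shows the layout. Let the tests be $F_0,\dots,F_{k-1}$. Choose $w\ge2$ large, and translate the tests so that
\[
 F_s\subseteq[3ws,\,3ws+w)\times[0,w)\times[0,m).
\]
Put $D=3wk$, $n=D^2+1$, and $U=4r+4$.

For each $\rho\in\{0,\dots,r-1\}$, put $y_\rho=(4\rho,0,\dots,0)\in\Z^{d-2}$. Choose a walk $y_{\rho,1},\dots,y_{\rho,q-1}$ in $\Z^{d-2}$ from $y_\rho$ to $y_{(\rho+1)\bmod r}$ in which each step changes each coordinate by at most $1$. Require the walk for $\rho=0$ to rest for $Un$ consecutive steps at every integer point of $[0,Un)^{d-2}$. Such walks exist for a large common $q$. Put $T=Un+2q-8$ and
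\[
 \phi(v)=\Bigl(\bigl(U(v_1+Dv_2)+Tv_3,\ U(Dv_1-v_2),\ Uv_4,\dots,Uv_d\bigr),\ qv_3\Bigr).
\]
Write $\bar\rho=\rho$ for $\rho\ge1$, and $\bar0=r$. The pairs $(X_\alpha,G_\alpha)$ are as follows, where $0\le\rho<r$, $1\le i<q$, and $0\le s<k$.
\begin{center}\small
\begin{tabular}{llcl}
\toprule
Plate & Box & Floor & $G_\alpha$\\
\midrule
bar $\rho$ & $[4\bar\rho,\ 4\rho+Un-1]\times\bigl(y_\rho+[0,3]^{d-2}\bigr)$ & $0$ & $H+\rho e_3$\\
chain $(\rho,i)$ & $\bigl(4\rho+Un+2i+[-4,-1]\bigr)\times\bigl(y_{\rho,i}+[0,3]^{d-2}\bigr)$ & $i$ & $H+\rho e_3$\\
pin $s$ & $[2U-4,\,2U-3]\times UwD\,[-3s-1,\,-3s+1]\times[2,\,U+1]^{d-3}$ & $1$ & $F_s$\\
\bottomrule
\end{tabular}
\end{center}

(P1) It suffices to consider translates by $\phi(v)$ with $v_3=0$. The horizontal coordinates of such a vector are multiples of $U$. If either of its first two coordinates is zero, then the other is a multiple of $Un$.

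Bars with different $\rho$ are separated by their second coordinate modulo $U$. Two translates of one bar could meet only if the shift were along the first axis, and a bar is shorter than $Un$.

On each other floor, the first coordinate modulo $U$ separates chain plates with different $\rho$. On floor $1$, it also separates the chain plates, which lie in $[-2,4r-3]$ modulo $U$, from the pins, which lie in $[4r,4r+1]$. Translates of one chain plate are disjoint because its sides have length $3<U$.

Two pins could meet only if the shift were along the second axis, and hence a multiple of $Un$. Their $k$ intervals on that axis are disjoint and lie in one interval of length less than $3UwDk<Un$.

(P2) The vectors $\phi(v)$ with $v_3=0$ include all of $Un\Z^{d-1}$. By the choice of walk, the translates of the chain plates $(0,i)$ by these vectors cover $\R^{d-1}$. So we can take $Q=2q$.

(P3) For each $j\in[0,m)$, the family $\cP$ contains the bar and the chain with $\rho=j\bmod r$, translated by $\phi(je_3)$. These form a sequence with one plate on each floor $0,\dots,qm-1$. Project them to the first axis. Each interval has length at least $3$ and begins exactly $1$ before its predecessor ends. In particular, the chain for $j$ ends at $jT+4\rho+Un+2q-3$, and the next bar begins at $(j+1)T+4\rho+4$, which is one less. So only consecutive intervals meet.

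The pin for $f\in F_s$, with $j=f_3$, is on floor $qj+1$ and projects to
\[
 jT+U(f_1+Df_2)+[2U-4,\,2U-3].
\]
Since $0\le f_1<D$, the number $f_1+Df_2\in[0,wD)$ determines $s$, $f_1$, and $f_2$. So these intervals are disjoint for fixed $j$. They lie strictly between $jT+4r+1$ and $jT+Un-2$, where the only plate of the sequence is the bar on floor $qj$.

(P4) Consecutive plates of the sequence touch. Also, pin $s$ translated by $\phi(v)$ touches each of the $r$ untranslated bars whenever
\[
 v\in[3ws,\,3ws+w)\times[0,w)\times\{0\}\times\{-1,0\}^{d-3}.
\]
We have just checked the first coordinate. In the second, the pin occupies $U(\delta+[-wD,wD])$, where $\delta=D(v_1-3ws)-v_2$ satisfies $|\delta|<wD$, so it contains $[0,U]$. In the remaining coordinates, both $[2,U+1]$ and $[2-U,1]$ overlap $[0,3]$.

Hence every pin of $\cP$ touches its bar, and $\cP$ is connected. Because $w\ge2$, pins also join the $r$ untranslated bars to each other and to their translates by $\phi(e_i)$ for all $i\ne3$. So all bars of $\cX$ on one floor lie in one component. Chains join consecutive floors of bars, and every pin touches a bar. Thus $\cX$ is connected.
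\end{proof}

\subsection{Shadows}

Enlarge $Q$ so that $\cP$ fits within $Q$ consecutive floors, and put $\Delta=2dQ$ and $L=4\Delta$. A cell $c\in\Z^d$ is determined by its \defn{projection} $\pi(c)=(c_1,\dots,c_{d-1})$ and its \defn{height} $h(c)=c_1+\dots+c_d$. Distances in this subsection use the maximum norm. Note that
\begin{equation}\label{eq:cone}
 c\le c'\quad\Longrightarrow\quad\|\pi(c')-\pi(c)\|\le h(c')-h(c).
\end{equation}
The \defn{core} of a plate $(R,\ell)$ is the set of cells $c$ with $\pi(c)\in LR$ and $\lfloor h(c)/d\rfloor=\ell$. The plate \defn{shades} a cell $c$ if $c\le c'$ for some $c'$ in its core. The \defn{rank} of $c$ is the lowest floor of a plate of $\cX$ that shades $c$.

Let $\ell_0=\lfloor h(c)/d\rfloor$. No plate below floor $\ell_0$ shades $c$. By (P2), the ray from $c$ in direction $e_d$ meets a core on one of the floors $\ell_0,\dots,\ell_0+Q-1$. So the rank exists and lies in this range.

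By \eqref{eq:cone}, any plate $(R,\ell)$ that attains the rank has $LR$ within distance $\Delta$ of $\pi(c)$. By (P1), the scaled boxes on one floor are at least $L$ apart. Hence exactly one plate attains the rank, and we call it the \defn{owner} of $c$. Every plate owns its core and owns only finitely many cells. The definition also gives
\begin{equation}\label{eq:rank}
 c\le c'\quad\Longrightarrow\quad \operatorname{rank}(c)\le\operatorname{rank}(c'),\ \text{with equality only if the owners agree},
\end{equation}
because the owner of $c'$ shades $c$.

If $\phi(v)=(x,\ell)$, let $\psi(v)\in\Z^d$ be the vector with projection $Lx$ and height $d\ell$. Translating a cell by $\psi(v)$ translates its owner by $\phi(v)$. Put $\Lambda=\psi(\Z^d)$, a sublattice of finite index.

\begin{lemma}\label{lem:shadow}
The set $P_0$ of cells owned by plates of $\cP$ is a connected order-convex polycube.
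\end{lemma}

\begin{proof}
Each core is connected: a step $e_d$ changes only the height, and a step $e_i$ followed by $-e_d$ changes only the $i$th projected coordinate. Every owned cell has an increasing path to the core of its owner, and by \eqref{eq:rank} the whole path has that owner. The cores of touching plates contain cells that differ by $e_d$. So $P_0$ is connected by (P4).

Now let $c\le c'\le c''$, where $c$ and $c''$ are owned by plates $(R,\ell)$ and $(R'',\ell'')$ of $\cP$. Heights in $P_0$ differ by less than $\Delta$, so \eqref{eq:cone} puts $LR$ and $LR''$ within distance $3\Delta<L$ of each other. As $R$ and $R''$ have integer vertices, they intersect. By (P3), $\ell''\le\ell+1$. By \eqref{eq:rank}, the rank of $c'$ is therefore $\ell$ or $\ell''$, and $c'$ shares its owner with $c$ or with $c''$.
\end{proof}

\subsection{Keys}

Call $v\in\Z^d$ a \defn{key vertex} if one of the two cubes $v\pm[0,1]^d$ is owned by one plate, the \defn{donor}, and the other $2^d-1$ cubes at $v$ are all owned by a second plate, the \defn{receiver}.

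Two touching plates share a key vertex with either one as donor. Indeed, suppose that their floors are $\ell$ and $\ell+1$. Take a cell $c$ of height $d(\ell+1)$ such that $\pi(c)+\{-1,0,1\}^{d-1}$ lies in both scaled boxes. Then $c$ is in the upper core, while $c-\epsilon$ is in the lower core for every nonzero $\epsilon\in\{0,1\}^d$. Likewise $c-e_d$ is in the lower core, while every $c-e_d+\epsilon$ is in the upper core.

Let $\varepsilon<1/10$ be a small positive constant depending only on $d$, to be fixed below. At each key vertex $v$, transfer the box $v\pm\prod_i[0,a_i]$ from the donor's cube to the receiver. Choose the lengths $a_i$ to be positive rationals depending only on $v\bmod\Lambda$, so that every box has diameter less than $\varepsilon$. Choose them all distinct, over all coordinates and all classes modulo $\Lambda$.

The modified regions of the plates still tile $\R^d$, and $\Lambda$ permutes them as before. Let $P$ be the union of the modified regions of the plates of $\cP$. It differs from $P_0$ in two ways. It gains a \defn{plug} at each key vertex where only the receiver is in $\cP$, and it has a \defn{notch} at each key vertex where only the donor is in $\cP$. Let $K$ be a common denominator of all the lengths $a_i$.

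\begin{lemma}\label{lem:keys}
The scaled solid $KP$ is a connected order-convex polycube.
\end{lemma}

\begin{proof}
Each cube of $P_0$ loses at most two tiny corners, and each plug shares facets with cubes of $P_0$. So connectivity is preserved. Subdividing the cubes preserves order-convexity, because $c\mapsto\lfloor c/K\rfloor$ is monotone. It remains to make the changes one small cell at a time, using two facts about an order-convex set $Y$.

First, if $c\notin Y$ and every $c-e_i$ is in $Y$, then $Y\cup\{c\}$ is order-convex. Indeed, no cell of $Y$ lies above $c$, and each cell strictly below $c$ is at most some $c-e_i$. Second, if $c\in Y$ and no $c-e_i$ is in $Y$, then $c$ is minimal in $Y$, so $Y\setminus\{c\}$ is order-convex.

At a key vertex with sign $+$, add the cells of the plug, or remove those of the notch, in order of increasing height. The appropriate fact applies at every step. For sign $-$, reverse the order relation.
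\end{proof}

\begin{lemma}\label{lem:rigid}
Up to a Euclidean motion, the tilings of $\R^d$ by congruent copies of $P$ are exactly the families $\{P+\psi(a):a\in A\}$, where $A\subseteq\Z^d$ passes all the tests.
\end{lemma}

\begin{proof}
Each such family is a tiling, by \eqref{eq:partition}. For the converse we need two observations.

\emph{Volume.} Let $\omega$ be the volume of a ball of radius $1/2$. If such a ball is centered in a unit cube, then its intersection with the cube has volume at least $2^{-d}\omega$. A point within $3\varepsilon$ of $P$ is within $4\varepsilon$ of a cube of $P_0$, and $P$ contains that cube except for at most two tiny boxes. So $P$ fills volume at least $2^{-d}\omega-O_d(\varepsilon)$ of the ball around that point. Fix $\varepsilon$ so that this exceeds $2^{-d-1}\omega$.

\emph{Pockets.} Call a point $z$ a \emph{pocket} of a solid if, near $z$, the complement of the solid is an open orthant with apex $z$, and each of the $d$ edge rays of this orthant leaves the solid within distance $\varepsilon$. The initial segments of these rays in the solid are the \emph{arms}. This notion is invariant under Euclidean motions.

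Near a notch at $v$, the solid $P$ is an orthant minus a corner box. It has exactly one pocket there, at $v\pm(a_1,\dots,a_d)$, with arms $\mp a_ie_i$. There are no other pockets. Near a plug, the only possible apexes are the points $v\pm a_ie_i$, and the ray from such a point in direction $\pm e_i$ stays in $P$ for too long. Elsewhere, an apex must be an unmodified lattice point, around which $P$ is a cone up to distance $1-\varepsilon$.

\emph{Forcing.} Take a tiling by congruent copies of $P$, moved so that $P$ is one of its tiles. Suppose that $P$ has a plug at $v$. Then $P$ leaves volume at most $2^{-d}\omega$ of the ball of radius $1/2$ around $v$ uncovered. So only one other tile $g(P)$ meets the open ball of radius $3\varepsilon$ around $v$. Inside this small ball, $g(P)$ must be the closure of the complement of $P$. It therefore has a pocket whose arm lengths are the side lengths of the box at $v$.

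This pocket is the image under $g$ of the pocket at some notch $v'$ of $P$. All side lengths are distinct, so $v-v'=\psi(a)$ for some $a$, and the linear part of $g$ fixes each of the $d$ arm vectors. Thus $g$ is the translation by $\psi(a)$. The donor at $v'$ is in $\cP$, so the donor at $v$ is in $\cP+\phi(a)$.

Let $A$ be the set of all $a$ for which $P+\psi(a)$ is a tile, and let $\mathcal Y=\bigcup_{a\in A}(\cP+\phi(a))$. Suppose that $X\in\cP+\phi(a)$, with $a\in A$, touches a plate $X'$ outside $\cP+\phi(a)$. Then $P+\psi(a)$ has a plug with donor $X'$, so $X'\in\mathcal Y$ by the preceding paragraph. By (P4), $\mathcal Y=\cX$. Hence the tiles $P+\psi(a)$ already cover space, and there are no others. No plate occurs in two of them, so $A$ passes all the tests by \eqref{eq:partition}.
\end{proof}

\subsection{Main Theorem for \texorpdfstring{$\Z^d$ and $\R^d$}{Zd and Rd}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
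Every step above is effective, so the connected order-convex polycube $KP$ can be computed from $W$. If $W$ tiles the plane, then some $A$ passes the tests of Lemma~\ref{lem:tests}, and $KP$ tiles by the integer translations $K\psi(A)$. Conversely, if congruent copies of $KP$ tile $\R^d$ in any way, then $W$ tiles the plane by Lemmas~\ref{lem:rigid} and~\ref{lem:tests}. This proves all the hardness claims.

Connectivity and order-convexity are decidable. By compactness, a polycube fails to tile $\Z^d$ exactly when some finite box cannot be covered by disjoint translates, so the problem in (a) is in co-RE. For the four motion sets in (b), tiling $\R^d$ by one connected polycube is in co-RE by \cite[Theorem~1.1]{DL3}.
\end{proof}

\subsection{Convexity Along Lines}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
An order-convex polycube is convex along every direction with positive coordinates. Indeed, suppose that $x$ lies in the cube of a cell $c$ of the polycube, that $z$ lies in the cube of another such cell $c'$, and that $x<y<z$ in every coordinate. Then $c\le\lfloor y\rfloor\le c'$, so $y$ lies in the polycube.

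(a) Let $\theta>0$. The rays on one side of $\Pi$ that make an angle at least $\theta$ with it meet a parallel hyperplane in a compact set. Enclose this set in the interior of a large simplex, and perturb the vertices to rational points. We obtain a rational invertible matrix $M$ that maps the open positive orthant onto a cone containing all these rays. Then $MP$ is a $\theta$-convex polyhedron, and it tiles by translations exactly when $P$ does. For a prescribed finite set of directions, choose $\Pi$ parallel to none of them and take $\theta$ small.

If $\theta=0$, then the polyhedron contains the segment between any two of its points that do not lie on a line parallel to $\Pi$. Such pairs are dense among all pairs of its points, so the polyhedron is convex. The Venkov--McMullen conditions stated in Section~\ref{sec:intro} then decide the problem.

(b) If $\mathcal O$ lies in a pair of opposite octants, reflect $KP$ in suitable coordinate planes. Otherwise, after permuting and reflecting the axes, $\mathcal O$ contains directions $u$ and $u'$ with signs $(+,+,+)$ and $(+,+,-)$.

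Suppose that an input polycube contains the cells $c$, $c+\sigma e_3$, and $c'=c+\tau e_i$, where $i\in\{1,2\}$ and $\sigma,\tau\in\{\pm1\}$. One of $\pm u,\pm u'$ has sign $-\tau$ in coordinate $i$ and sign $\sigma$ in coordinate $3$. A suitable line in that direction, close to the midpoint of the edge common to the three cubes, passes through the interiors of $c'$, $c'+\sigma e_3$, and $c+\sigma e_3$, in this order. So $c'+\sigma e_3$ also belongs to the polycube.

Thus adjacent maximal vertical runs of cells have the same range of third coordinates. By connectivity, the polycube is the product of a polyomino and an interval. It tiles $\Z^3$ exactly when the polyomino tiles $\Z^2$, and translational tiling of $\Z^2$ by one finite set is decidable \cite{Bha}.
\end{proof}

\section{Scope of the Proof}\label{sec:scope}

The only tiling theorem used for the hardness results is Berger's. Unlike the proof in \cite{DL3}, ours has not been formalized in a proof assistant. We have not tried to keep the polycube small, and we do not claim their bound of $n^{O(\log\log n)}$ cells for $n$ Wang tiles.

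Theorem~\ref{thm:lines} gives sharp thresholds for convexity along prescribed directions, but convexity can be weakened in other ways. Our argument does not settle the 3D problem for star-shaped polyhedra, for ordinary (non-skew) plane partitions, or for the set of lattice points in a convex polytope.

\end{document}
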